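\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}

\newtheorem*{main}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Shifts of finite type as tilings of the integers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coven, Geller, Silberger, and Thurston proved that the tilings of the integers by a suitable finite collection of finite sets reproduce any given shift of finite type, after both shifts are raised to the same power. We give a short proof with an explicit conjugacy and no counting. A path in a graph is drawn as a partition of the integers into intervals, and each arc is recorded by the choice of the tile that contains its interval.
\end{abstract}

\maketitle

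\section{Introduction}

Our reference for symbolic dynamics is Lind and Marcus \cite{LM}.

Let $\PP$ be a finite collection of \emph{prototiles}, that is, finite subsets of $\ZZ$ with least element~$0$. For $P\in\PP$, the set $t+P$ is the \emph{tile} with \emph{position}~$t$ and \emph{color}~$P$. A \emph{tiling} is a partition of $\ZZ$ into tiles. Its \emph{color sequence} is the point $x\in\PP^{\ZZ}$ in which $x_i$ is the color of the tile containing~$i$. The set of all color sequences, with the shift $(\sigma x)_i=x_{i+1}$, is the \emph{tiling system} of~$\PP$.

We give a new proof of the following theorem of Coven, Geller, Silberger, and Thurston \cite{CGST}, and so of its corollary.

\begin{main}
For every shift of finite type $\Sigma$ there are a tiling system $T$ and an integer $m\ge1$ with these properties.
\begin{enumerate}
\item $T$ is the disjoint union of closed sets $T_0,\dots,T_{m-1}$, which $\sigma$ permutes cyclically.
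\item For each $i$, the map $\sigma^m\colon T_i\to T_i$ is topologically conjugate to $\sigma^m\colon\Sigma\to\Sigma$.
\end{enumerate}
\end{main}

\begin{corollary}
Tiling systems and shifts of finite type have the same topological entropies.
\end{corollary}

The proof in \cite{CGST}, the only earlier one we know, works by counting. It expands the entries of a high power of an adjacency matrix in the factorial base, and realizes the terms by ``racks'' whose gaps can be filled by ``barbells'' in exactly $k!$ ways. It then needs three facts about how racks and barbells can interlock. Here we code paths directly, so the expansion, the growth estimate behind it, and the filler tiles all disappear. In Section~2 we do the coding with the positions of the tiles prescribed. In Section~3 we force those positions by a parity argument.

Some of the devices are familiar. Expressing a matching rule by the shapes of boundaries goes back to Golomb \cite{G}, and the heads and tails of the racks in \cite{CGST} do the same. Greenfeld and Tao \cite[\S9]{GT} use a rigid shape to force positions onto a lattice, and separate layers to impose several conditions at once; see also \cite[Lemma~2.1]{MSS}. No result of these papers is used in our proof of the Main Theorem.

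\begin{remark}
Intervals are intervals of integers. Graphs are finite and directed, have at least one vertex, and may have loops and parallel arcs. The edge shift $\Sigma_H$ is the space of bi-infinite paths in the graph~$H$, written as sequences of arcs.
\end{remark}

\section{Powers of edge shifts are anchored systems}

Let $n\ge1$, and let $\DD$ be a finite collection of finite subsets of $\ZZ$. These sets may be empty and need not contain~$0$. The \emph{anchored system} $X(n,\DD)$ consists of the sequences $(D_j)\in\DD^{\ZZ}$ such that every integer lies in $nj+D_j$ for exactly one~$j$. It is closed and shift-invariant.

For example, let $n=1$ and let $\DD$ consist of all subsets of $[0,N)$. To give a point of $X(1,\DD)$ is to choose, for each integer $i$, a number $y_i\in[0,N)$, and to put $i$ into the set $j+D_j$ with $j=i-y_i$. So $X(1,\DD)$ is conjugate to the full shift on $N$ symbols. For a general graph we distribute intervals instead of single integers, and their endpoints keep track of the vertices.

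\begin{theorem}
Let $H$ be a graph with $V$ vertices and $N$ arcs. Put $r=N+3$ and $n=Vr$. There is a collection $\DD$ of subsets of $[0,(n-1)^2)$ such that $\sigma$ on $X(n,\DD)$ is topologically conjugate to $\sigma^r$ on $\Sigma_H$.
\end{theorem}

\begin{proof}
Number the vertices $1,\dots,V$ and the arcs $0,\dots,N-1$. For $i\in\ZZ$ and an arc $e$ from $u(e)$ to $v(e)$, let
\[
J(i,e)=\bigl[\,Vi+u(e),\ V(i+1)+v(e)\,\bigr).
\]
This interval contains $V(i+1)$ and no other multiple of~$V$.

Let $R$ be a set of pairs $(i,e)$. We claim that \emph{the intervals indexed by $R$ cover each integer exactly once if and only if $R=\{(i,y_i):i\in\ZZ\}$ for some $y\in\Sigma_H$.} Indeed, they cover each multiple of $V$ exactly once if and only if $R$ contains exactly one pair $(i,y_i)$ for each~$i$. In that case they partition $\ZZ$ if and only if each begins just after the preceding one ends, that is, $v(y_i)=u(y_{i+1})$ for all~$i$.

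Call the pair $(i,e)$ and its interval \emph{basic} if $\lfloor i/r\rfloor=e$. Let $\DD$ be the collection of all unions of pairwise disjoint basic intervals, including the empty union. Basic pairs have $0\le i<rN$, so their intervals lie in $[0,nN+V)$, and
\[
nN+V\le n(N+1)\le n(n-2)<(n-1)^2.
\]
A set $D\in\DD$ determines the basic pairs from which it was formed: the basic pair $(i,e)$ was used if and only if $V(i+1)\in D$.

Now $nj+J(i,e)=J(i+rj,e)$. Given $(D_j)\in\DD^{\ZZ}$, let $R$ consist of the pairs $(i+rj,e)$, where $j\in\ZZ$ and $(i,e)$ is a basic pair used in~$D_j$. Every pair $(i',e)$ is of the form $(i+rj,e)$ with $(i,e)$ basic for exactly one $j$, namely $j=\lfloor i'/r\rfloor-e$. Hence $(D_j)\mapsto R$ is a bijection from $X(n,\DD)$ onto the sets $R$ whose intervals cover each integer exactly once. By the claim, we obtain a bijection $y\mapsto(D_j)$ from $\Sigma_H$ onto $X(n,\DD)$, given by
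\[
nj+D_j=\bigcup\,\bigl\{J(i,y_i):\ \lfloor i/r\rfloor-y_i=j\bigr\}.
\]
Here $D_j$ depends only on the $y_i$ with $rj\le i<r(j+N)$, and replacing $y$ by $\sigma^ry$ replaces $D_j$ by $D_{j+1}$. So the bijection is continuous and carries $\sigma^r$ to~$\sigma$. By compactness it is a conjugacy.
\end{proof}

\section{The main theorem}

\begin{main}
For every shift of finite type $\Sigma$ there are a tiling system $T$ and an integer $m\ge1$ with these properties.
\begin{enumerate}
\item $T$ is the disjoint union of closed sets $T_0,\dots,T_{m-1}$, which $\sigma$ permutes cyclically.
\item For each $i$, the map $\sigma^m\colon T_i\to T_i$ is topologically conjugate to $\sigma^m\colon\Sigma\to\Sigma$.
\end{enumerate}
\end{main}

\begin{proof}
Every shift of finite type is conjugate to an edge shift \cite[\S2.3]{LM}, so suppose that $\Sigma=\Sigma_G$, where $G$ has $V$ vertices. Let $H$ have the same vertices, and one arc for each path of length $4V$ in~$G$. Then $\sigma$ on $\Sigma_H$ is conjugate to $\sigma^{4V}$ on~$\Sigma$. Section~2 gives $n=Vr\ge3$ and a collection $\DD$ of subsets of $[0,(n-1)^2)$ such that $\sigma$ on $X=X(n,\DD)$ is conjugate to $\sigma^{4n}$ on~$\Sigma$. Put $\ell=4n$ and $m=2\ell$. Thus $\sigma^2$ on $X$ is conjugate to $\sigma^m$ on~$\Sigma$.

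All of our prototiles contain the same \emph{frame} $F=E\cup\Gamma$, where
\[
E=\{0,2,4,\dots,\ell-2\},\qquad
\Gamma=\{1+k(\ell-4):1\le k\le n-1\}.
\]
The largest element of $F$ is the odd number $M=1+4(n-1)^2\ge\ell+1$. Modulo $\ell$, the set $E$ represents each even class once, and $\Gamma$ represents each of the classes $5,9,\dots,\ell-3$ once. For $D\in\DD$ define
\[
P(D,0)=F\cup(4D+3),\qquad P(D,1)=F\cup(4D+3)\cup\{1,\ell+1\}.
\]
Each $P(D,\varepsilon)$ has minimum $0$ and maximum $M$, and its even elements are those of~$E$. It determines $D$, by its elements congruent to $3$ modulo~$4$, and $\varepsilon$, by whether it contains~$1$. Let $T$ be the tiling system of these prototiles.

The frame has the following property.
\begin{equation}\tag{$*$}
\text{$F$ meets $d+F$ if $0<d<\ell$, and also if $d$ is odd and $0<d\le M$.}
\end{equation}
For even $d<\ell$, both sets contain~$d$. For odd $d\le M$, the least $g\in\Gamma$ with $g\ge d$ exceeds $d$ by an even number that is at most $\ell-4$, so $g\in d+E$.

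\medskip
\noindent$\bullet$ \emph{The positions in any tiling form a coset of $\ell\ZZ$.}
Let $s<t$ be consecutive positions. The tile containing $t-1$ has position at most $s$, so $t-s\le M+1$. If $t-s$ were odd, it would be at most $M$, and the tiles at $s$ and $t$ would overlap by~$(*)$. So all positions have the same parity. The integers of that parity are then partitioned by the sets $t+E$, so consecutive positions differ by exactly~$\ell$.

\medskip
\noindent$\bullet$ \emph{The tiles $\ell j+P(D_j,\varepsilon_j)$, $j\in\ZZ$, form a tiling if and only if $(D_j)\in X$ and the $\varepsilon_j$ alternate.}
The frames cover the even classes and the classes $5,9,\dots,\ell-3$ modulo $\ell$ exactly once. The remaining integers have the form $\ell j+1$ or $4z+3$. The first is covered $\varepsilon_{j-1}+\varepsilon_j$ times. The second is covered once for each $j$ with $z\in nj+D_j$.

\medskip
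For $\xi=(D_j)\in X$, let $\varphi(\xi)$ be the color sequence of the \emph{standard} tiling
\[
\{\ell j+P(D_j,\,j\bmod2):j\in\ZZ\}.
\]
The map $\varphi$ is continuous and satisfies $\varphi\sigma^2=\sigma^m\varphi$. It is injective because the color at $\ell j$ determines~$D_j$. So the sets $T_i=\sigma^i\varphi(X)$ are compact, $T_m=T_0$, and $\sigma^m$ on each $T_i$ is conjugate to $\sigma^2$ on~$X$. This proves~(2). By the two statements above, every tiling is a translate of a standard one, so $T=T_0\cup\dots\cup T_{m-1}$.

It remains to show that $T_0\cap T_c=\emptyset$ for $0<c<m$. A point $x$ of this intersection would be the color sequence of a standard tiling, and also of a standard tiling translated by~$-c$. By the first tiling, $x$ is constant on $F$, with a color having $\varepsilon=0$, and constant on $\ell+F$, with a color having $\varepsilon=1$. If $c=\ell$, the second tiling gives $x_0$ a color with $\varepsilon=1$, a contradiction. Otherwise the second tiling has a position $d$ with $0<d<\ell$, and $x$ is constant on $d+F$. By~$(*)$, applied to $d$ and to $\ell-d$, this set meets both $F$ and $\ell+F$, again a contradiction.
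\end{proof}

\begin{remark}
The bit $\varepsilon$ serves only to make the $T_i$ disjoint. The construction is not economical. It gives $m=8V(N+3)$, where $N$ is the number of paths of length $4V$ in~$G$. This can be exponential in~$V$, whereas the power in \cite{CGST} can be taken polynomial in $V$ and the largest entry of the adjacency matrix. We also use many more prototiles.
\end{remark}

\begin{corollary}
Tiling systems and shifts of finite type have the same topological entropies.
\end{corollary}

\begin{proof}
In the Main Theorem, $m\,h(T)=\max_i h(\sigma^m|T_i)=m\,h(\Sigma)$. Conversely, tiling systems are sofic \cite[\S2]{CGST}, and a sofic shift has the same entropy as the edge shift of any of its right-resolving presentations \cite[\S4.3]{LM}.
\end{proof}

\end{document}
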